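\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title{The anisotropic Calder\'on problem with Neumann data at a single boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a smooth compact connected Riemannian manifold with boundary, of dimension $n\geq 3$, and let $p$ be a boundary point. We prove that the metric is determined up to isometry by the Taylor series at $p$ of the Neumann data of harmonic functions whose Dirichlet data are supported in an arbitrarily small neighbourhood of $p$. No analyticity, symmetry or convexity is assumed, and no finite part of the Taylor series is sufficient. This extends the theorem of Daud\'e, Kamran and Nicoleau on three-dimensional conformally St\"ackel manifolds, which uses the full Dirichlet-to-Neumann map, as well as the recent uniqueness theorems for smooth metrics, which use Neumann data on an open set. The proof recovers a local Dirichlet-to-Neumann map from the measurements at $p$ and then appeals to the latter theorems.
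\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The anisotropic Calder\'on problem and the size of the measurement set}

Calder\'on \cite{Cal} asked whether the conductivity of a body can be recovered from electrical measurements on its surface. In dimension $n\geq3$ an anisotropic conductivity is equivalent to a Riemannian metric, and the question becomes whether the Dirichlet-to-Neumann (DN) map determines this metric up to isometry \cite{LeU}.

For a long time, positive answers required extra structure. Real-analytic metrics were treated in \cite{LeU,LaU}. Conformal factors were recovered on Euclidean domains in \cite{SU}, with partial data in \cite{KSU}, and on admissible manifolds in \cite{DKSU}. Daud\'e, Kamran and Nicoleau \cite{DKN} then proved that the full DN map distinguishes three-dimensional \emph{conformally St\"ackel} metrics. These need be neither analytic nor admissible, but their Laplace equation is solvable by separation of variables.

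The general smooth case was settled in September 2026 by OpenAI \cite{OAI}, with Dirichlet and Neumann data on the same arbitrary open subset of the boundary. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} simplified the argument and included magnetic and electric potentials. Principles that propagate the equality of two DN maps from an open set to a whole boundary component are given in \cite{DEHKN}.

It is natural to ask how far the measurement set can be reduced. The extreme case is a single point. Hyv\"onen, Piiroinen and Seiskari \cite{HPS} obtained uniqueness from measurements of all orders at one point for planar conductivities that equal $1$ near the boundary, an assumption which makes the data analytic. Salo and Tzou \cite{ST} used measurements at one point to recover a coefficient of a \emph{semilinear} equation by higher order linearization. Neither mechanism is available for the linear equation of an unknown smooth metric. In this paper we show that one point is nevertheless enough.

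\subsection{The model of measurements at one point}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\geq3$ with smooth nonempty boundary. For $f\in C^\infty(\partial M)$, let $u_f$ solve
$$
-\Delta_g u_f=0\ \text{ on } M,\qquad u_f=f\ \text{ on }\partial M,
$$
and set $\Lambda_gf=(\partial_\nu u_f)_{|\partial M}$, where $\nu$ is the outer unit normal. A smooth function is \emph{flat} at a point if it vanishes there with all its derivatives.

We fix an open set $\Gamma\subset\partial M$ and a point $p\in\Gamma$. Two metrics $g,\tilde g$ give the same measurements at $p$ if
\begin{equation}\label{H}
\Lambda_gf-\Lambda_{\tilde g}f\ \text{ is flat at $p$ for every } f\in C_c^\infty(\Gamma).
\end{equation}
Objects attached to $\tilde g$ will carry a tilde.

\subsection{The results}

\begin{thm}\label{Main}
Let $g,\tilde g$ be smooth Riemannian metrics on $M$ satisfying \eqref{H}. Then there is a diffeomorphism $\varphi:M\to M$ with $\varphi_{|\Gamma}=\mathrm{Id}$ and
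$$
\tilde g=\varphi^*g .
$$
\end{thm}

The whole Taylor series is needed.

\begin{prop}\label{Finite}
Let $M$ be a closed hemisphere and let $\Gamma\subset\partial M$ be an open spherical cap centred at $p$, with $\overline\Gamma\neq\partial M$. For every $K\in\N$ there are smooth metrics $g,\tilde g$, not related by a diffeomorphism fixing $\Gamma$ pointwise, such that $\Lambda_gf$ and $\Lambda_{\tilde g}f$ have the same derivatives of order $\leq K$ at $p$ for all $f\in C_c^\infty(\Gamma)$.
\end{prop}

We add three comments.

\begin{itemize}
\item[\textbf{1.}] Theorem \ref{Main} with $\Gamma=\partial M$ contains the main theorem of \cite{DKN}. The dimension is arbitrary, neither metric has to be conformally St\"ackel, and the Neumann data are read at one point.

\item[\textbf{2.}] Derivatives can be replaced by values along one convergent sequence. In boundary coordinates centred at $p$, let $0\neq p_j\to0$ be such that no nonzero homogeneous polynomial vanishes at all the limit points of $p_j/|p_j|$. A smooth function vanishing at every $p_j$ is flat at $p$. Hence the numbers $(\Lambda_gf)(p_j)$ determine $g$ up to isometry.

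\item[\textbf{3.}] Some relation between $p$ and $\Gamma$ is necessary, in view of the counterexamples with data on disjoint sets in \cite{DKN2}.
\end{itemize}

Theorem \ref{Main} is deduced from two statements. The first is our contribution.

\begin{thm}\label{Local}
Under \eqref{H}, there is an open neighbourhood $\Gamma_1\subset\Gamma$ of $p$ on which the induced boundary metrics agree and on which $\Lambda_gf=\Lambda_{\tilde g}f$ for all $f\in C_c^\infty(\Gamma_1)$. If $\Gamma=\partial M$ is connected, one can take $\Gamma_1=\partial M$.
\end{thm}

The second is quoted from the preprints mentioned above. It is not used in the proof of Theorem \ref{Local}.

\begin{thm}[\cite{OAI}; also \cite{CFKU}, Corollary 1.2(i)]\label{Patch}
Let $\Gamma_1\subset\partial M$ be open and nonempty. If $\int h\,\Lambda_gf\,dS=\int h\,\Lambda_{\tilde g}f\,d\tilde S$ for all $f,h\in C_c^\infty(\Gamma_1)$, then $\tilde g=\varphi^*g$ for a diffeomorphism $\varphi$ of $M$ with $\varphi_{|\Gamma_1}=\mathrm{Id}$.
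\end{thm}

Write $d\tilde S=J\,dS$ and $E=\Lambda_g-J\Lambda_{\tilde g}$. The proof of Theorem \ref{Local} has four steps.

\medskip\noindent\textit{Step 1. The transfer operator.} By \eqref{H}, the harmonic functions of the two metrics having a pole at $p$ share their Cauchy data on $\Gamma\setminus\{p\}$. A Bernstein--Walsh inequality extends this correspondence to essential singularities. An inversion then sends $p$ to the infinity of an asymptotically flat half-space, with coordinates $y$ (Section \ref{II}).

\medskip\noindent\textit{Step 2. Approximate locality.} The correspondence is local up to errors $|y|^\gamma$ with $\gamma<1$. Consequently $Ef$ is the Neumann datum of a solution $W$ defined on almost all of $\{y_1>0\}$ (Section \ref{III1}).

\medskip\noindent\textit{Step 3. From flatness to superexponential decay.} We construct solutions of size $e^{\tau y_1}$ with prescribed Dirichlet data, for every $\tau\neq0$. The second fundamental form at $p$ is a perturbation of critical size here, and requires a special estimate. We then show that the Alessandrini pairing of these solutions does not depend on $\tau$. Thus $Ef$ decays faster than every exponential of $y_1$ (Sections \ref{III2} and \ref{III3}).

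\medskip\noindent\textit{Step 4. Unique continuation.} A Phragm\'en--Lindel\"of argument gives $W=0$, and this vanishing is propagated along the boundary (Section \ref{III4}).

\medskip
Several ideas are borrowed. Step 1 follows the classical Bernstein--Walsh argument (see \cite{BL} for elliptic equations), and a transfer of solutions between two metrics is also central in \cite{OAI,CFKU}. Linear and logarithmic weights come from \cite{SU,KSU}. The solutions of Step 3 are of Faddeev type \cite{Fa}, and varying their parameter is the idea behind the $\bar\partial$ method \cite{NA}. The passage from polynomial to faster decay in Section \ref{III2} is in the spirit of \cite{FH}.

\section{The DN map seen from a boundary point}\label{II}

\subsection{A review of Carleman estimates}

Let $L=-\Delta+V$ on a Riemannian manifold with boundary, with $V$ smooth and real. Solutions are real-valued, and unmarked norms are $L^2$ norms. A \emph{Dirichlet solution} on a relatively open set $\mathcal O$ is a smooth solution of $Lu=0$ on $\mathcal O$ vanishing on the part of the boundary of the manifold that lies in $\mathcal O$. Its \emph{flux} is $\partial_\nu u\,dS$.

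We use the H\"older stability of the Cauchy problem. If $\mathcal O$ is connected, $\mathcal K\subset\mathcal O$ is compact and $Y\subset\mathcal O$ is a nonempty open piece of the boundary, there are $C$ and $\theta\in(0,1)$ such that Dirichlet solutions satisfy
\begin{equation}\label{Holder}
\|u\|_{L^2(\mathcal K)}\leq C\|\partial_\nu u\|_{L^2(Y)}^{\theta}\|u\|_{L^2(\mathcal O)}^{1-\theta}.
\end{equation}
The constants are uniform under small smooth perturbations of the coefficients and of the boundary. This follows from \cite{ARRV}, with an odd reflection in boundary normal coordinates to reach the boundary.

The next two lemmas are variants of classical estimates (\cite{Ho}, Section 17.2 and Chapter 28). We prove them because their uniformity matters. Let $v$ have compact support and vanish on the boundary, and let $\Psi,\sigma$ be smooth. With $w=e^\Psi v$,
$$
e^\Psi\Delta v=\mathsf Sw+\mathsf Aw+\sigma w,\qquad \mathsf S=\Delta+|\nabla\Psi|^2,\quad \mathsf A=-2\nabla\Psi\cdot\nabla-(\Delta\Psi+\sigma).
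$$
Integration by parts gives
\begin{align}
\jap{\mathsf Sw,\mathsf Aw}=\int\Big[&2\nabla^2\Psi(\nabla w,\nabla w)+2\nabla^2\Psi(\nabla\Psi,\nabla\Psi)w^2+\sigma\big(|\nabla w|^2-|\nabla\Psi|^2w^2\big)\nonumber\\
&+w\,\nabla(\Delta\Psi+\sigma)\cdot\nabla w\Big]-\int_\partial\partial_\nu\Psi\,(\partial_\nu w)^2.\label{Id}
\end{align}

We call $\Psi$ \emph{admissible}, with smooth convexity function $\lambda>0$, if $\nabla\Psi\neq0$, the trace of $\nabla^2\Psi$ on each two-plane containing $\nabla\Psi$ is at least $\lambda$, and
\begin{equation}\label{Adm}
|\nabla^2\Psi|^2+|\nabla\Psi|\big(|\nabla^3\Psi|+|\nabla\lambda|\big)+V^2\leq\e_n\,\lambda|\nabla\Psi|^2 .
\end{equation}
Here $\e_n>0$ is a small dimensional constant.

\begin{lemma}\label{Carl}
If $\Psi$ is admissible near $\operatorname{supp}v$, and $\partial_\nu\Psi\,(\partial_\nu v)^2\leq0$ on the boundary, then
$$
\int\lambda|\nabla\Psi|^2e^{2\Psi}v^2\leq C_n\int e^{2\Psi}(Lv)^2 .
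$$
\end{lemma}

\begin{proof}
Put $\mathbf e=\nabla\Psi/|\nabla\Psi|$ and $\sigma=2\nabla^2\Psi(\mathbf e,\mathbf e)-\lambda$, and note that $\lambda\leq2|\nabla^2\Psi|$. The integrand on the first line of \eqref{Id} is at least
$$
\lambda|\nabla\Psi|^2w^2+\tfrac\lambda2|\nabla w|^2-C\lambda^{-1}|\nabla^2\Psi|^2(\mathbf e\cdot\nabla w)^2 .
$$
By \eqref{Adm} and the definition of $\mathsf A$, the last term is bounded in size by $C\e_n((\mathsf Aw)^2+\lambda|\nabla\Psi|^2w^2)$. Also $|\nabla(\Delta\Psi+\sigma)|\leq C\e_n\lambda|\nabla\Psi|$ and $\sigma^2+V^2\leq C\e_n\lambda|\nabla\Psi|^2$. Expanding $\|\mathsf Sw+\mathsf Aw\|^2$, we absorb all these errors.
\end{proof}

\begin{lemma}\label{Cyl}
On an open subset of $\R^n\setminus\{0\}$, let $t=\log|z|$ or $t=-\log|z|$, and suppose that
$$
|g_{ij}-\delta_{ij}|+|z||\partial g_{ij}|+|z|^2|V|\leq C_0e^t .
$$
There are $t_0,k_0,C$, depending only on $n$ and $C_0$, such that for $k\geq k_0$, $\phi=\pm t+e^{t/2}$ and $v\in H^2$ compactly supported in $\{t<t_0\}$,
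$$
\int e^{t/2}e^{2k\phi}|z|^{-2}v^2\,dz\leq C\int e^{2k\phi}|z|^2(Lv)^2\,dz .
$$
The same holds on $\{z_n\geq0\}$ if $v=0$ on $\{z_n=0\}$ and $g^{jn}=\delta^{jn}$.
\end{lemma}

\begin{proof}
Work in the metric $\hat g=|dt|_g^2\,g$. The unit field $\partial_t=\nabla t$ equals $\pm h^{-1}g^{ij}z_j\partial_i$, where $h=g^{ij}z_iz_j/|z|^2$. It is tangent to the boundary in the half-space case, and $\nabla^2t=\frac12\mathcal L_{\partial_t}\hat g=O(e^t)$. With $\kappa=(n-2)/2$ and $f=|z|^\kappa v$,
$$
(\Delta-\kappa^2)f=-h^{-1}|z|^{\kappa+2}Lv+O(e^t)(|f|+|\nabla f|).
$$
Apply \eqref{Id} to $w=e^{k\phi}f$, with $\Psi=k\phi$ and $\Delta\Psi+\sigma=2k\phi''$. Then $\sigma=k\phi''+O(ke^t)$ and
$$
\jap{\mathsf Sw,\mathsf Aw}=\int\phi''\big(k|\nabla w|^2+2k(\partial_tw)^2+kw\partial_tw+k^3\phi'^2w^2\big)+\int O(e^t)\big(k|\nabla w|^2+k^3w^2\big).
$$
Since $\phi''=e^{t/2}/4$, this is at least $c\int e^{t/2}(k|\nabla w|^2+k^3w^2)$. It absorbs $\|\sigma w\|^2$, the term $\kappa^2\jap{w,\mathsf Aw}=-\kappa^2\int\sigma w^2$, and the lower order terms above.
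\end{proof}

\subsection{Multipoles and the transfer operator}

Let $G$ be the Dirichlet Green function of $-\Delta_g$. For $q\in\partial M$ let $P_q=-\partial_{\nu_q}G(\cdot,q)$ be the Poisson kernel. Off the diagonal, $\Lambda_g$ has the smooth symmetric kernel $\mathcal N(q,q')=\partial_\nu P_q(q')$. The operator $E$ is symmetric for $dS$, with off-diagonal kernel
$$
D(q,q')=\mathcal N(q,q')-J(q)J(q')\tilde{\mathcal N}(q,q').
$$

Fix $a\in\partial M$ and boundary normal coordinates $z$ centred at $a$, with $g_{ij}(0)=\delta_{ij}$. Put $M_R=M\setminus\{|z|\leq1/R\}$ and $\|\cdot\|_R=\|\cdot\|_{L^2(M_R)}$. All radii below exceed a large fixed constant. If $\mu$ is a distribution on $\partial M$ of order $\leq k$ supported at $a$, we call $P_\mu=\mu(q\mapsto P_q)$ a \emph{multipole of order} $\leq k$. It is a Dirichlet solution on $M\setminus\{a\}$, and the usual kernel estimates give $|P_\mu|+|z||\nabla P_\mu|=O(|z|^{1-n-k})$.

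\begin{prop}\label{BW}
There is a constant $C$ such that the following hold for $R_1\leq R_2$.

\noindent(i) Every multipole $P$ of order $\leq k$ satisfies
$$
\|P\|_{R_2}\leq CR_2^C\big(e^{C/\sqrt{R_1}}R_2/R_1\big)^k\|P\|_{R_1}.
$$
(ii) If $U$ is a Dirichlet solution on $M_{R_2}$, there are multipoles $P_k$ of order $\leq k$ with
$$
\|U-P_k\|_{R_1}\leq CR_2^C\big(e^{C/\sqrt{R_1}}R_1/R_2\big)^k\|U\|_{R_2}.
$$
\end{prop}

\begin{proof}
Cut-offs and local elliptic estimates on layers of unit width in $1/|z|$ cost only powers of $R_2$.

(i) Cut $P$ off in the layer $R_1-2<1/|z|<R_1-1$, keeping the part near $a$. Apply Lemma \ref{Cyl} with $t=\log|z|$, the plus sign and the parameter $k+n+k_0$. With this parameter, an auxiliary cut-off shrinking to $a$ makes no contribution in the limit.

(ii) We may assume $R_2\geq R_1+6$ and $k\geq k_0$, since otherwise $P_k=0$ works. Let $\mathcal H$ be the Hilbert space of square integrable Dirichlet solutions on $\{1/|z|>R_1+1\}$. Let $\mathcal H_k$ be the subspace on which the derivatives of order $\leq k$ of $\partial_\nu u$ vanish at $a$. The first nonzero Taylor term of $u$ is a harmonic polynomial vanishing on $z_n=0$, so $u=O(|z|^{k+2})$ for $u\in\mathcal H_k$.

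Set $F=-\Delta_g(\chi U)$, where $\chi=1$ on $M_{R_2-2}$ and $\chi=0$ outside $M_{R_2-1}$. Lemma \ref{Cyl}, with the minus sign and the parameter $k$, shows that the functional $u\mapsto\int Fu$ has norm on $\mathcal H_k$ at most the right-hand side of (ii). By the Hahn--Banach theorem there is $\mu_k$ of order $\leq k$ such that $u\mapsto\int Fu+\mu_k(\partial_\nu u)$ satisfies the same bound on $\mathcal H$. At $u=G(x,\cdot)$ with $x\in M_{R_1}$, this functional equals $U(x)-P_{\mu_k}(x)$, and $\|u\|_{\mathcal H}\leq CR_1^C$.
\end{proof}

\begin{prop}\label{Transfer}
Suppose that $D(\cdot,q)$ is flat at $a$ for all $q$ in a nonempty open set $Y\subset\partial M\setminus\{a\}$. For large $R$ and each Dirichlet solution $U$ on $M_R$, there is a unique Dirichlet $\tilde g$-solution $TU$ on $M_{R/C}$ with the same flux on $Y\cap M_{R/C}$. It satisfies
$$
\|TU\|_{R/C}\leq CR^C\|U\|_R .
$$
There are distributions $\mu_k$ supported at $a$ such that $P_{\mu_k}\to U$ and $\tilde P_{J\mu_k}\to TU$ in $C^\infty(M_{R/C})$.
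\end{prop}

\begin{proof}
The hypothesis says that $P=P_\mu$ and $\tilde P=\tilde P_{J\mu}$ have the same flux on $Y$. Fix a nonempty open set $Y'\Subset Y$ and a large radius $R_*$. Proposition \ref{BW}(i) for $\tilde g$ lets us absorb the last factor in \eqref{Holder}. For $\mu$ of order $\leq k$ we obtain
$$
\|\tilde P\|_{R_*}\leq C^{k+1}\|\partial_{\tilde\nu}\tilde P\|_{L^2(Y')}\leq C'^{\,k+1}\|P\|_{R_*}.
$$
The half-balls of the two metrics are comparable, which is enough for this argument. Take the multipoles $P_k$ of (ii) with $R_1=R_*$ and $R_2=R$. By (i), the successive differences in both sequences have norm at most $CR^C2^{-k}\|U\|_R$ on $M_{R/C}$. Both sequences therefore converge. The identification of the first limit with $U$, and the uniqueness of $TU$, follow by unique continuation.
\end{proof}

\begin{coro}\label{QA}
Suppose that $D=0$ on $O\times Y$, where $O,Y\subset\partial M$ are disjoint nonempty open sets and $a\in O$. Let $\mathcal K\subset\partial M\setminus\{a\}$ be compact. For each $q$ sufficiently close to $a$, there are distributions $\mu_k$ supported at $a$ such that
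$$
D(q,q')=\lim_k\mu_k\big(D(\cdot,q')\big)\quad\text{uniformly for }q'\in\mathcal K .
$$
\end{coro}

\begin{proof}
Take $U=P_q$. By uniqueness, $TU=J(q)\tilde P_q$. Subtract the fluxes of the two approximating sequences.
\end{proof}

\subsection{Boundary determination and inversion}

From now on we assume \eqref{H}. Testing with $f=\chi(x)e^{ix\cdot\xi}$ shows that every homogeneous term of the symbol of $\Lambda_g-\Lambda_{\tilde g}$ is flat at $p$. By \cite{LeU}, Proposition 1.3 and its proof, each normal derivative of the metric in boundary normal coordinates is a universal smooth function of finitely many such terms and their tangential derivatives. Pull $\tilde g$ back by a diffeomorphism fixing $\partial M$, so that the two normal collars agree. Then $\nu=\tilde\nu$, and $g-\tilde g$ is flat at $p$. We extend $J$ to a positive function on $M$ with $J-1$ flat at $p$.

It follows that $Ef$ is flat at $p$ for $f\in C_c^\infty(\Gamma)$. Hence Proposition \ref{Transfer} applies with $a=p$ and $Y=\Gamma\setminus\{p\}$, and $T$ will denote this transfer operator.

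Extend the metrics smoothly across the boundary near $p$, and now let $z$ be geodesic normal coordinates for $g$. We choose them so that $M$ is given by $z_n\geq\sum_{j<n}c_jz_j^2+O(|z'|^3)$. On $X=M\setminus\{p\}$ take a smooth $\vartheta>0$ equal to $|z|^{2-n}$ near $p$, and set
$$
g_*=\vartheta^{\frac4{n-2}}g,\qquad Lu=-\vartheta^{-\frac{n+2}{n-2}}\Delta_g(\vartheta u)=(-\Delta_{g_*}+V)u,\qquad y=\frac z{|z|^2}-c_1e_n .
$$
Define $\tilde L$ with the same $\vartheta$. Extend $y$ to a smooth map $X\to\R^n$ that is bounded away from the end at $p$, and put $X_R=\{|y|<R\}$. Outside a compact set,
\begin{equation}\label{End}
X=\{y_n\geq b_0(y')\},\qquad b_0=\sum_{j=2}^{n-1}(c_j-c_1)\frac{y_j^2}{|y'|^2}+O(|y'|^{-1}),
\end{equation}
and $g_*=dy^2+O(|y|^{-2})$, $V=O(|y|^{-4})$. Each derivative of these remainders gains a factor $|y|^{-1}$. In particular $\nu=-e_n+O(|y|^{-1})$. The coefficients of $L-\tilde L$ are rapidly decreasing with all their derivatives.

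Solutions are henceforth divided by $\vartheta$, and norms refer to $g_*$. The old radial variable equals $|y|+O(1)$, and the old and new norms differ by powers of $R$. So Propositions \ref{BW} and \ref{Transfer} remain valid with $X_R$ in place of $M_R$.

We call a Dirichlet $\tilde L$-solution $\tilde U$ a \emph{partner} of a Dirichlet $L$-solution $U$ if their fluxes agree on $\Gamma$ wherever both are defined. In that case $w=\tilde U-U/J$ satisfies
\begin{equation}\label{w}
\tilde Lw=\mathcal RU,\qquad w=\partial_\nu w=0\ \text{ on $\partial X$ outside a compact set},
\end{equation}
where $\mathcal R$ is a second order operator with rapidly decreasing coefficients.

We record three further facts. First, the Hardy and Poincar\'e inequalities on $M$ give, for compactly supported $v$ vanishing on $\partial X$,
\begin{equation}\label{Coer}
\int_XvLv=\int_M|\nabla(\vartheta v)|_g^2\,dV_g\geq c\int_X\big(|\nabla v|^2+\jap y^{-2}v^2\big).
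\end{equation}
Second, elliptic estimates on unit balls are uniform. For a weight $m$ with bounded logarithmic gradient they give
\begin{equation}\label{Ell}
\|m\nabla^2v\|+\|m\nabla v\|\leq C(\|mLv\|+\|mv\|).
\end{equation}
They also turn $L^2$ bounds on solutions into pointwise bounds on their derivatives, which we use without comment.

Third, for $0<\alpha<1$ and small $\e_\alpha>0$, put $\psi_\alpha=|y|^\alpha+\e_\alpha y_n|y|^{\alpha-1}$. On every two-plane, the Euclidean Hessian of $|y|^\alpha$ has trace at least $\alpha^2|y|^{\alpha-2}$. Hence, for large $|y|$ in $X$, we have $\frac12|y|^\alpha\leq\psi_\alpha\leq2|y|^\alpha$ and
\begin{equation}\label{psi}
\operatorname{tr}_\Pi\nabla^2\psi_\alpha\geq c|y|^{\alpha-2}\ \text{ for all two-planes }\Pi,\qquad\partial_n\psi_\alpha\geq c|y|^{\alpha-1}.
\end{equation}

\section{The inverse problem}

\subsection{Approximate locality of the transfer operator}\label{III1}

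We begin by removing the loss of a constant factor in the radius in Proposition \ref{Transfer}.

\begin{lemma}\label{Mob}
Let $\ell$ be large and $o\in\R^n$, with $\ell\leq|o|\leq2\ell$ and $o_n\leq-\sqrt\ell$. Put $d=|y-o|$. Let $Z$ be a Dirichlet solution on $X_R$, $R\geq4\ell$, with a partner $\tilde Z$ there. If $k\geq k_0$ and $\|d^{-k}Z\|_R\leq1$, then
$$
\|d^{-k-3}\tilde Z\|_{R-3}\leq C\ell^Ce^{Ck\ell^{-1/4}}\big(1+\|d^{-k}\tilde Z\|_{L^2(X_R\setminus X_{R-3})}\big).
$$
\end{lemma}

\begin{proof}
Proposition \ref{Transfer} gives $\|\tilde Z\|_{2\ell^{3/4}}\leq C\ell^C(|o|+C\ell^{3/4})^k$. This is the required bound on $X_{2\ell^{3/4}}$.

On $|y|\geq\ell^{3/4}$ we have $d\leq3|y|^{4/3}$, so $|y|^{-2}+d|y|^{-3}+d^2|y|^{-4}\leq C/d$. Thus Lemma \ref{Cyl} applies to $\tilde L$ with $z=y-o$ and $t=-\log d$. Use the plus sign and the parameter $k+1$. Apply it to the function $w$ of \eqref{w}, extended by zero across $\partial X$ and cut off in unit layers at $|y|=\ell^{3/4}$ and $|y|=R-2$. The source is controlled by $Z$, the inner layer by the preceding bound, and the outer layer by the right-hand side of the statement. Since $d\geq\sqrt\ell/2$, the factor $e^{ke^{t/2}}$ and the variation of $d^{-k}$ on unit balls cost at most $e^{Ck\ell^{-1/4}}$.
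\end{proof}

\begin{lemma}\label{Rad}
A Dirichlet solution $U$ on $X_R$ has a partner $TU$ on $X_{R'}$, where $R'=R-CR^{7/8}$, and $\|TU\|_{R'}\leq CR^C\|U\|_R$.
\end{lemma}

\begin{proof}
Normalize $\|U\|_R=1$, and take $\ell=\sqrt R$ and $o=-\ell e_n$. Let $P_k$ be given by Proposition \ref{BW}(ii) with $R_1=\ell$, and let $Z_k=P_{k+1}-P_k$. Since $\max(|y|,\ell)\leq d+C$, part (i) gives, for a fixed large $C_1$,
$$
\|d^{-k-C_1}Z_k\|_{L^2(X)}\leq CR^C\big(e^{C/\sqrt\ell}/R\big)^k .
$$
The partner $TZ_k$ is a multipole of order $\leq k+1$. The outer term in Lemma \ref{Mob} therefore disappears as its radius tends to infinity. For $r\leq R$ we obtain
$$
\|Z_k\|_r+\|TZ_k\|_r\leq CR^C\big(e^{C\ell^{-1/4}}(r+\ell)/R\big)^k .
$$
At $r=R'$ the ratio of this geometric sequence is at most $1-R^{-1/8}$. Sum over $k$ and add the term $TP_0$, which is bounded by $CR^C$.
\end{proof}

Next we move the centre. For large $\ell$, set
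\begin{equation}\label{Par}
\delta=10^{-3},\quad\eta=\ell^{-4\delta},\quad R=\ell/\eta,\quad o=\pm\ell e_1-\eta\ell e_n,\quad d=|y-o| .
\end{equation}

\begin{lemma}\label{SolvM}
For $k\geq\ell^{3/4}$ and $F\in L^2(X_R)$, there is a solution of $Lu=F$ on $X_R$, vanishing on $\partial X$, with $\|d^{-k}u\|_R\leq e^{Ck\sqrt\eta}\|d^{-k}F\|_R$.
\end{lemma}

\begin{proof}
By duality and elliptic regularity, it is enough to prove
\begin{equation}\label{DualM}
\|d^kv\|\leq e^{Ck\sqrt\eta}\|d^kLv\|
\end{equation}
for $v\in C_c^\infty(X_R)$ vanishing on $\partial X$. Fix a large $R_0$, independent of $\ell$. On $R_0\leq|y|\leq R$ consider
$$
\Psi=k\log(d/|o|)+k\eta\ell^{-1/2}\psi_{1/2},\qquad s=k\eta(|y|/\ell)^{1/2}\geq\eta\ell^{1/4}.
$$
The Euclidean Hessian of $\log d$ has nonnegative trace on every two-plane, and $\partial_n\log d\geq0$. The metric and the slope of the boundary change these two statements by $O(|y|^{-2}d^{-1})$ and $O(|y|^{-1}d^{-1})$ respectively. Moreover $k/d\leq2k/(\eta\ell)\ll s$. Thus \eqref{psi} gives
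$$
\lambda=cs|y|^{-2},\qquad|\nabla\Psi|\geq cs|y|^{-1},\qquad\partial_\nu\Psi\leq0 .
$$
We also have $|\nabla^j\Psi|\leq C\eta^{-7}s|y|^{-j}$ for $1\leq j\leq3$. Since $s\gg\eta^{-14}$, the weight is admissible.

Apply Lemma \ref{Carl} after a cut-off in $R_0<|y|<R_0+1$. By \eqref{Coer},
$$
\|v\|_{H^1(X_{R_0+1})}\leq C\|Lv\|_{100R_0+1}+C\|v\|_{L^2(100R_0<|y|<100R_0+1)} .
$$
On the last layer, $\Psi$ exceeds its maximum on the cut-off layer by at least $ck\eta\ell^{-1/2}$, which tends to infinity with $\ell$. So the last term is absorbed. The same energy estimate then controls $v$ on $X_{R_0+1}$. Finally $e^\Psi=(d/|o|)^ke^{O(k\sqrt\eta)}$, and powers of $\ell$ are smaller than $e^{k\sqrt\eta}$. This proves \eqref{DualM}.
\end{proof}

\begin{prop}\label{Loc}
With the notation \eqref{Par}, let $\ell/2\leq r\leq2\ell$. A Dirichlet solution $U$ on $\{d<r\}$ of norm at most $1$ has a partner on $\{d<r-C\ell^{1-2\delta}\}$ of norm at most $\exp(\ell^{4/5})$.
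\end{prop}

\begin{proof}
Let $\chi=1$ for $d\leq r-2$ and $\chi=0$ for $d\geq r-1$. For integers $k\geq k_1=\lceil\ell^{3/4}\rceil$, solve $Lu_k=L(\chi U)$ by Lemma \ref{SolvM}. The functions $U_k=\chi U-u_k$ and $Z_k=U_{k+1}-U_k$ are Dirichlet solutions on $X_R$, and
$$
\|d^{-k}u_k\|_R+\|d^{-k}Z_k\|_R\leq e^{Ck\sqrt\eta}r^{-k}.
$$
Lemma \ref{Rad} defines $TZ_k$ on $X_{R'}$. We have $d\leq R(1+2\eta)$ on $X_R$, and $d\geq R(1-C\eta)$ on the outer layer of $X_{R'}$. So $d^{-k}TZ_k$ satisfies a bound of the same form on that layer. Lemma \ref{Mob} then gives
$$
\|d^{-k}TZ_k\|_{R'-3}\leq e^{Ck\sqrt\eta}r^{-k}.
$$
On $\{d<r(1-C'\sqrt\eta)\}$, therefore, $U_k\to U$ and $TU_k$ converges geometrically to a partner. The first term $TU_{k_1}$ has norm at most $\exp(C\ell^{3/4}\log\ell)$ by Lemma \ref{Rad}.
\end{proof}

\begin{coro}\label{Cons}
Put $\gamma=1-\delta$.

\noindent(a) If $U$ is a Dirichlet solution on $X$ with $|U|\leq C\jap y^Ne^{\tau y_1}$ and $\tau\neq0$, then
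$$
|TU|\leq C\exp(\tau y_1+C|y|^\gamma).
$$
(b) Let $\mathcal K\subset\Gamma\setminus\{p\}$ be compact. There are $C_1,R_0$ such that, for every smooth $f$ supported in $\mathcal K$, there is a Dirichlet $\tilde L$-solution $W$ on
$$
\mathcal D=\{y_1>C_1|y|^\gamma,\ |y|>R_0\}
$$
with $|W|\leq C_f\exp(C|y|^\gamma)$, and such that $\vartheta W$ has flux $Ef\,dS$ on $\partial M$.
\end{coro}

\begin{proof}
Given a distant point $y$, choose $\ell=|y|^{1+\delta}$. Then $d(y)=\ell\mp y_1+O(|y|^\gamma)$, and both $\ell^{1-2\delta}$ and $\ell^{4/5}$ are at most $|y|^\gamma$.

(a) Choose the sign in \eqref{Par} opposite to that of $\tau$, and $r=d(y)+C|y|^\gamma$ with $C$ large. On $\{d<r\}$, the exponential factor in the bound on $U$ is at most $e^{|\tau|(r-\ell)}\leq\exp(\tau y_1+C'|y|^\gamma)$. The point $y$ can be joined to $\Gamma$ inside the smaller ball of Proposition \ref{Loc}: move horizontally by a bounded amount, then straight down. So the partner given there equals $TU$ near $y$.

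(b) Choose the plus sign and $r=\ell-C_{\mathcal K}$, so that the ball avoids $\mathcal K$ and the compact part of $X$. Apply Proposition \ref{Loc} to $u_f/\vartheta$, and subtract $\tilde u_f/\vartheta$ from the partner. The smaller ball contains a unit neighbourhood of $y$ when $y\in\mathcal D$. Each point in the intersection of two of these balls is joined to the boundary by a vertical segment in that intersection. Hence the functions obtained for different $\ell$ agree.
\end{proof}

\subsection{Exponential solutions with Dirichlet boundary conditions}\label{III2}

The slope of the boundary \eqref{End} is of order $|y|^{-1}$. This is exactly the decay lost in estimates with the weight $e^{\tau y_1}$, so for large $\tau$ the slope cannot be absorbed directly. We overcome this with a Euclidean estimate that gains a large factor on angular derivatives.

Write $x=(x_1,x^\perp)$. Let $\Omega$ be the family of fields $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, $2\leq i<j\leq n$, and put $A=4n+9$.

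\begin{lemma}\label{Flat}
For large $N\in\N+\frac12$ and $v\in H^2(\R^n)$ compactly supported in $\{|x|>N^A\}$,
$$
\sum_{j\leq2}\big\||x|^{N-1}e^{x_1}\nabla^jv\big\|+\sqrt N\,\big\||x|^{N-2}e^{x_1}\Omega\nabla v\big\|\leq C_n\big\||x|^Ne^{x_1}\Delta v\big\| .
$$
\end{lemma}

\begin{proof}
We may assume $v$ smooth. We twice use the pointwise identity
\begin{equation}\label{Ang}
(x\cdot\nabla w)^2+|\Omega w|^2=|x^\perp|^2|\nabla w|^2+O\big(|x|^2|\partial_1w||\nabla w|\big).
\end{equation}

\noindent\textit{Step 1. The first sum.} Let $\mathcal P=e^{x_1}\Delta e^{-x_1}$. Its symbol is $-\pi(\xi)$, where $\pi=|\xi|^2-1+2i\xi_1$. Put $\rho=N^{A-1}$ and $m=(\rho^2+|x|^2)^{1/2}$.

The estimate of Sylvester and Uhlmann \cite{SU} states that
$$
\|\jap x^{-1/2}w\|\leq C|\zeta|^{-1}\|\jap x^{1/2}(\Delta+2\zeta\cdot\nabla)w\|
$$
for Schwartz functions $w$ and complex vectors with $\zeta\cdot\zeta=0$ and $|\zeta|\geq1$. After a modulation and a dilation it reads
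\begin{equation}\label{SU}
\|m^{-1/2}w\|\leq C\|m^{1/2}\mathcal Pw\| .
\end{equation}

Choose a Gevrey-$2$ cut-off $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-4,4]$. Let $a=a_0(\xi)\chi(cN^2|\pi|^2)$, with $a_0$ a fixed polynomial and $c>0$ fixed. Then $|\partial^\alpha a|\leq C(CN^2)^{|\alpha|}\alpha!^2$, so the multiplier $a(D)$ has a kernel bounded by $C\exp(-c'\sqrt{|x|}/N)$. We also have $m(x+x')\leq m(x)\exp\sqrt{|x'|/\rho}$. Schur's test gives
\begin{equation}\label{Mult}
\|m^sa(D)m^{-s}-a(D)\|_{L^2\to L^2}\leq CN^{2n+2}\rho^{-1/2}=CN^{-2},\qquad|s|\leq N+2 .
\end{equation}

Suppose first that $\hat w$ is supported in $\{|\pi|\leq2/N\}$. By \eqref{Mult},
$$
\|m^s\partial_1w\|+\|m^s(\Delta+1)w\|\leq CN^{-1}\|m^sw\|,\qquad\|m^s\nabla w\|\leq C\|m^sw\| .
$$
Let $\mathsf Z$ range over the operators $\rho$, $x\cdot\nabla-x_1$ and $\Omega_{ij}$. They preserve the condition on $\hat w$. By \eqref{Ang},
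$$
\sum_{\mathsf Z}(\mathsf Zw)^2=m^2w^2+|x^\perp|^2(|\nabla w|^2-w^2)-x_1\,x\cdot\nabla(w^2)+O(|x|^2|\partial_1w||\nabla w|).
$$
Integrating the two middle terms by parts, we get
\begin{equation}\label{Word}
\sum_{\mathsf Z}\|m^s\mathsf Zw\|^2=\big(1+O(1/N)\big)\|m^{s+1}w\|^2,\qquad|s|\leq N .
\end{equation}
Now $\mathcal P\mathsf Z=\mathsf Z'\mathcal P$, where $\mathsf Z'=\mathsf Z$ except that $x\cdot\nabla-x_1$ is increased by $2$. The family $\mathsf Z'$ also satisfies \eqref{Word}. Apply \eqref{SU} to all words of length $N-\frac12$ in the $\mathsf Z$, and sum the squares. Since $(1+C/N)^N$ is bounded, we obtain
\begin{equation}\label{Gap}
\|m^{N-1}w\|\leq C\|m^N\mathcal Pw\| .
\end{equation}

For general $w$, write $w=w_0+w_1$ with $w_0=\chi(N^2|\pi(D)|^2)w$. By \eqref{Mult}, $\|m^N\mathcal Pw_j\|\leq C\|m^N\mathcal Pw\|$, and $w_0$ is covered above. With $a=\chi(4N^2|\pi|^2)$ we have $a(D)w_1=0$ and
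$$
\|m^Nw_1\|_{H^1}\leq C\|a(D)m^Nw_1\|+CN\|\mathcal P(m^Nw_1)\| .
$$
The first term is absorbed by \eqref{Mult}. The commutator in the second has relative size $N^2/\rho$. Hence $\|m^Nw_1\|\leq CN\|m^N\mathcal Pw\|$. As $m\geq N$, \eqref{Gap} holds for all $w$.

On $|x|>N^A$ the weights $m^N$ and $|x|^N$ are uniformly comparable. Together with the Euclidean version of \eqref{Ell}, this bounds the first sum.

\medskip\noindent\textit{Step 2. The angular term.} Put $\Psi=x_1+N\log|x|$, $w=e^\Psi v$ and $I=\|e^\Psi\Delta v\|^2$. By Step 1,
$$
I':=N^2\int|x|^{-3}(w^2+|\nabla w|^2)\leq CI .
$$
Use \eqref{Id} with $\sigma=0$. Since $\nabla^2\Psi=N|x|^{-2}(\mathrm{Id}-2x\otimes x/|x|^2)$, identity \eqref{Ang} gives
\begin{align*}
I={}&\|\mathsf Sw\|^2+\|\mathsf Aw\|^2+O(I')\\
&+4N\int|x|^{-4}\Big[2|\Omega w|^2+(2x_1^2-|x|^2)(|\nabla w|^2-w^2)+O(|x|^2|\partial_1w||\nabla w|)\Big].
\end{align*}
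Up to errors $O(N/|x|)(|w|+|\nabla w|)$, we have $(\Delta+1)w=\mathsf Sw$ and $-2\partial_1w=\mathsf Aw$. After an integration by parts, the last two terms in the bracket thus contribute at most $\frac12(\|\mathsf Sw\|^2+\|\mathsf Aw\|^2)+CI'$ in absolute value. Hence $N\||x|^{-2}e^\Psi\Omega v\|^2\leq CI$.

Finally, Caccioppoli's inequality for the equation $\Delta\Omega v=\Omega\Delta v$ gives
$$
\||x|^{-2}e^\Psi\nabla\Omega v\|\leq C\||x|^{-2}e^\Psi\Omega v\|+C\||x|^{-1}e^\Psi\Delta v\| .
$$
The last term and the contribution of $[\nabla,\Omega]v$ are $O(N^{-A}\sqrt I)$.
\end{proof}

\begin{lemma}\label{Ext}
Fix $\tau_1>0$. There are $N_0$ and $C$ such that, for $0<|\tau|\leq\tau_1$ and half-integers $N\geq N_0$,
$$
\tau^2\big\||\tau y|^{N-1}e^{\tau y_1}v\big\|\leq C\big\||\tau y|^Ne^{\tau y_1}Lv\big\|
$$
whenever $v$ vanishes on $\partial X$ and has compact support in $\{|\tau y|>2N^A\}$.
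\end{lemma}

\begin{proof}
By the symmetry $y_1\mapsto-y_1$, assume $\tau>0$. For small $\e>0$ and $\omega=x^\perp/|x^\perp|$, put
$$
b(x)=\frac{|x^\perp|^2}{|x|^2}\,c(\omega),\qquad c(\omega)=\chi(\omega_n/\e)\sum_{j=2}^{n-1}(c_j-c_1)\omega_j^2 .
$$
This function is homogeneous of degree zero and is $C^{1,1}$ away from the origin. Extend the remainder in \eqref{End} to a symbol $b_1$ of order $-1$. The map $y=x+(b+b_1)e_n$ flattens the end of $X$ and preserves the first coordinate. In these coordinates
$$
L=-\Delta+2\nabla b\cdot\nabla\partial_n+O_\e(|x|^{-2})(\nabla^2,\nabla)+O(|x|^{-4}).
$$

We use three observations. The field $|x^\perp|^2\nabla c\cdot\nabla$ is a combination of the $\Omega_{ij}$ with coefficients bounded by $C_\e$. Next, $|\nabla(|x^\perp|^2/|x|^2)|\leq C|x^\perp|/|x|^2$. Finally,
$$
|x^\perp|\partial_n=x_n\,\omega\cdot\nabla+\sum_j\omega_j\Omega_{jn},\qquad|x_n|\leq4\e|x|\ \text{ on }\operatorname{supp}c .
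$$
Together they give
$$
|\nabla b\cdot\nabla\partial_nv|\leq C\e|x|^{-1}|\nabla^2v|+C_\e|x|^{-2}|\Omega\nabla v|,
$$
with $C$ independent of $\e$.

Dilate by $\tau$. In the variable $\tau x$, the operator $\tau^{-2}L$ satisfies the same bounds, multiplied by positive powers of $\tau\leq\tau_1$. Apply Lemma \ref{Flat} to the odd extension of $v$. The errors are absorbed by choosing first $\e$ small and then $N_0$ large. The weights $|x|^N$ and $|y|^N$ are uniformly comparable on the support.
\end{proof}

\begin{lemma}\label{SUCP}
Let $\tau\neq0$. A Dirichlet solution $v$ on $X$ with $\jap y^Ne^{\tau y_1}v\in L^2$ for all $N$ is zero.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Ext} with a cut-off between $|\tau y|=2N^A$ and $|\tau y|=3N^A$. It gives
$$
\|e^{\tau y_1}v\|_{L^2(|\tau y|>6N^A)}\leq C_vN^A2^{-N}.
$$
Hence $e^{\tau y_1}v=O(\exp(-c|y|^{1/A}))$. Put $\alpha=1/(2A)$ and $\Psi=\tau y_1+k\psi_\alpha$. Outside a compact set independent of $k\geq1$, \eqref{psi} gives
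$$
\lambda=ck|y|^{\alpha-2},\qquad|\nabla\Psi|\geq ck|y|^{\alpha-1},\qquad\partial_\nu\Psi\leq0,
$$
and $|\nabla^j\Psi|\leq Ck|y|^{\alpha-j}$ for $j=2,3$. So $\Psi$ is admissible there. The decay just proved allows us to apply Lemma \ref{Carl} to $v$ with a fixed inner cut-off. Letting $k\to\infty$ shows that $v$ vanishes near infinity, and hence everywhere.
\end{proof}

\begin{prop}\label{Solv}
Fix $\tau_1>0$. For all sufficiently large half-integers $N$ and all $0<|\tau|\leq\tau_1$, the problem $Lu=F$, $u_{|\partial X}=0$ has a solution with
$$
\tau^2\|\jap{\tau y}^{-N}e^{-\tau y_1}u\|\leq C_N\|\jap{\tau y}^{1-N}e^{-\tau y_1}F\|,
$$
whenever the right-hand side is finite. The constant is independent of $\tau$. The same holds for $\tilde L$.
\end{prop}

\begin{proof}
Assume $\tau>0$. Use the metric $\tau^2g_*$, the coordinates $\mathbf y=\tau y$ and the operator $L_\tau=\tau^{-2}L$. Write $[v]_s=\|\jap{\mathbf y}^se^{\mathbf y_1}v\|$. By duality it is enough to prove
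\begin{equation}\label{Dual}
[v]_{N-1}\leq C_N[L_\tau v]_N
\end{equation}
for compactly supported $v$ vanishing on $\partial X$. For $N\geq N_0$, Lemma \ref{Ext} gives
\begin{equation}\label{Fred}
[v]_{N-1}\leq C_N\big([L_\tau v]_N+\|v\|_{L^2(|\mathbf y|<4N^A)}\big).
\end{equation}

We need a compactness remark. Let $\tau_j\to\tau\in[0,\tau_1]$. Let $v_j$ vanish on the boundary and be bounded in $L^2$ on each ball $\{|\mathbf y|<r\}$, with $L_{\tau_j}v_j\to0$ there. The scale invariant inequality \eqref{Coer} bounds $\nabla v_j$ and $(\tau_j^2+|\mathbf y|^2)^{-1/2}v_j$ on these balls. So a subsequence converges without loss of $L^2$ mass on any ball.

If $\tau>0$, the limit is a Dirichlet solution on $X$. If $\tau=0$, it is harmonic in the Euclidean half-space, has finite energy near the origin, and vanishes on the boundary. Its odd extension $v$ is then entire harmonic. In this second case $[v]_0<\infty$ forces $v=0$, because $e^{\mathbf y_1}v\in L^2$ has Fourier transform supported in the null set $\{\pi=0\}$.

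Suppose that \eqref{Dual} fails for some $N\geq N_0$. By \eqref{Fred} and the remark, there are $\tau^{(N)}\in(0,\tau_1]$ and a nonzero Dirichlet solution $v^{(N)}$ with $[v^{(N)}]_{N-1}<\infty$.

Suppose this happens for infinitely many $N$. Normalize $[v^{(N)}]_{N_0-1}=1$. By a cut-off at infinity, \eqref{Fred} applies to $v^{(N)}$ with each fixed exponent once $N$ is large. All weighted norms are therefore bounded along the sequence, and the local mass is bounded below. A subsequence converges to a nonzero solution with all weighted norms finite. This contradicts the remark if the limiting parameter is zero, and Lemma \ref{SUCP} otherwise.
\end{proof}

\subsection{Superexponential decay of the difference of the DN maps}\label{III3}

Let $\mathcal E_\tau$ be the space of functions $u$ with $\jap y^{-N}e^{-\tau y_1}u\in H^1(X)$ for some $N$. Let $\mathcal S_\tau$ be the space of those with $\jap y^Ne^{-\tau y_1}u\in H^1(X)$ for all $N$.

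\begin{prop}\label{Partner}
If $\tau\neq0$ and $U\in\mathcal E_\tau$ is a Dirichlet solution, then $TU-U\in\mathcal S_\tau$.
\end{prop}

\begin{proof}
It is enough to treat $w=TU-U/J$. By \eqref{w} and Corollary \ref{Cons}(a),
$$
\tilde Lw=e^{\tau y_1}O(\jap y^{-\infty}),\qquad|w|+|\nabla w|\leq C\exp(\tau y_1+C|y|^\gamma).
$$

We first claim that $w=e^{\tau y_1+\beta y_n}O(\jap y^{-\infty})$ for every $\beta>0$. This is clear where $y_n\geq|y'|/4$. Near the boundary, fix a distant $x'\in\R^{n-1}$ and put $\ell=|x'|/2$. On $\{|y'-x'|<\ell,\ y_n<\ell\}$ use
$$
\Psi=-\tau y_1-\beta y_n-\frac\e\ell\big(|y'-x'|^2-C_1y_n^2\big).
$$
For small $\e C_1$, the projection of $e_n$ on any plane containing $\nabla\Psi$ has squared length at least $\beta^2/(2\tau^2+2\beta^2)$. Choose $C_1$ large, and then $\e$ small with $\e C_1\leq\beta/4$. For large $\ell$ the weight is admissible with $\lambda=c/\ell$.

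On the top and the sides of this region, $\Psi\leq-\tau y_1-c\ell$. Cut-off errors there are exponentially small, since $\gamma<1$. Everywhere in the region, $\Psi\leq-\tau y_1+C$. There is no boundary term, by \eqref{w}. Lemma \ref{Carl} therefore gives $\|e^\Psi w\|=O(\ell^{-\infty})$. Where $|y'-x'|\leq1$ we have $\Psi\geq-\tau y_1-\beta y_n-C$, and the claim follows.

Now fix a large half-integer $N$. Cut $w$ off near a large compact set and extend it by zero across the boundary. Call the result $v\in H^2_{loc}(\R^n)$. In the coordinates $y$, the coefficients of $\tilde L+\Delta$ are $O(|y|^{-2})$. The first part of Lemma \ref{Flat}, rotated and dilated, gives
$$
\||y|^{N-1}e^{-\tau y_1-\beta y_n}v\|\leq C\||y|^Ne^{-\tau y_1-\beta y_n}\tilde Lv\| .
$$
The claim justifies the removal of a cut-off at infinity. The constant and the inner cut-off can be chosen independently of $\beta\in(0,1]$. As $y_n$ is bounded below on $X$, the right-hand side is bounded uniformly in $\beta$. Let $\beta\to0$ and use \eqref{Ell}.
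\end{proof}

Put $Q(u,v)=\int\jap{\nabla(\vartheta u),\nabla(\vartheta v)}_g\,dV_g$ and $B=Q-\tilde Q$. The integrand of $B$ has rapidly decreasing coefficients, so $B$ is defined on $\mathcal E_\tau\times\mathcal E_{-\tau}$. For $f,h\in C_c^\infty(\Gamma\setminus\{p\})$, Green's formula gives the Alessandrini identity
\begin{equation}\label{Ale}
B(u_f/\vartheta,\tilde u_h/\vartheta)=\int h\,Ef\,dS .
\end{equation}

\begin{prop}\label{Inv}
Let $\tau\neq0$. If $u\in\mathcal E_\tau$ and $v\in\mathcal E_{-\tau}$ solve $Lu=0$ and $\tilde Lv=0$, with boundary values $f/\vartheta$ and $h/\vartheta$, then $B(u,v)=\int h\,Ef\,dS$.
\end{prop}

\begin{proof}
Such solutions exist by Proposition \ref{Solv}. Write $\chi_R=\chi(|y|/R)$.

\medskip\noindent\textit{Step 1. Independence of the solutions.} Let $U\in\mathcal E_\tau$ be a Dirichlet solution and $w=TU-U$. Since $U$ and $TU$ have the same flux on $\operatorname{supp}h$, we have $Q(U,\chi_Rv)=\tilde Q(TU,\chi_Rv)$. Thus $B(U,\chi_Rv)=\tilde Q(w,\chi_Rv)$. By Proposition \ref{Partner} we may let $R\to\infty$:
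$$
B(U,v)=\tilde Q(w,v)=\lim_R\tilde Q(\chi_Rw,v)=0 .
$$
The roles of the two metrics can be exchanged. Hence $B(u,v)$ does not depend on the choice of $u$ and $v$. We call it $\mathcal B(\tau)$.

\medskip\noindent\textit{Step 2. Independence of $\tau$.} Let $\tau,\tau'$ be close points of a compact interval not containing $0$, and put $R=|\tau-\tau'|^{-1}$. Take solutions $u',v'$ for $\tau'$ from Proposition \ref{Solv}, with a fixed exponent $N_1$ and uniform bounds. On $\operatorname{supp}\chi_R$ the exponential weights for $\tau$ and $\tau'$ are comparable.

Solve $Lr=[L,\chi_R]u'$ with zero boundary values, parameter $\tau$ and exponent $N=N_1+3$. Then
$$
\|\jap y^{-N}e^{-\tau y_1}r\|_{H^1}\leq CR^{1-N+N_1}=CR^{-2},
$$
and $\chi_Ru'-r$ is a permitted solution for $\tau$. Do the same with $v'$. Since the coefficients of $B$ decrease rapidly,
$$
\mathcal B(\tau)=B(\chi_Ru',\chi_Rv')+O(R^{-2})=\mathcal B(\tau')+O(|\tau-\tau'|^2).
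$$
So $\mathcal B$ is constant on each open half-line.

\medskip\noindent\textit{Step 3. The limit $\tau\to0$.} Repeat the construction with $u'=u_f/\vartheta$, $v'=\tilde u_h/\vartheta$ and $R=1/|\tau|$. Since $u_f(p)=0$, we have $|u'|+|y||\nabla u'|=O(|y|^{1-n})$. Hence $\|[L,\chi_R]u'\|=O(|\tau|^{n/2+1})$. Proposition \ref{Solv} and \eqref{Ell} give
$$
\|\jap y^{-N}e^{-\tau y_1}r\|_{H^1}=O(|\tau|^{n/2-1}),
$$
which tends to zero because $n\geq3$. The same holds for $v'$. Thus $\mathcal B(\tau)$ tends to \eqref{Ale}.
\end{proof}

Fix $f$, and construct $v$ by Proposition \ref{Solv} from an extension of $h/\vartheta$ supported in a unit collar. Proposition \ref{Inv} yields, for every $\tau\neq0$,
\begin{equation}\label{Decay}
\Big|\int h\,Ef\,dS\Big|\leq C_{f,\tau}\|e^{\tau y_1}h\|_{H^2(\partial X)}\qquad\text{for all }h\in C_c^\infty(\Gamma\setminus\{p\}).
\end{equation}

\subsection{Unique continuation and end of the proof}\label{III4}

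\begin{prop}\label{PL}
The solution $W$ of Corollary \ref{Cons}(b) vanishes. Consequently, for each compact $\mathcal K\subset\Gamma\setminus\{p\}$, there is an open set $Y\subset\Gamma\setminus\mathcal K$ with $p\in\overline Y$ and $D=0$ on $\mathcal K\times Y$.
\end{prop}

\begin{proof}
Take $\tau$ large and negative in \eqref{Decay}, and interpolate with the bounds $\exp(C|y|^\gamma)$ on the derivatives of $W$. In every cone $\{y_1>c|y|\}$ with $c>0$, the flux of $W$ then decays faster than all exponentials. Apply \eqref{Holder} on dilated dyadic pieces of such cones, where the operator and the boundary converge smoothly to the flat ones. We obtain
\begin{equation}\label{Super}
W=O(e^{-k|y|})\ \text{ in }\{y_1>c|y|\},\qquad\text{for all }c,k>0 .
\end{equation}

Choose $\gamma<\alpha<1$ and, on $\mathcal D$, put
$$
\Psi=y_1-m^\alpha,\qquad m=C_2y_1+|y|-y_n/2 .
$$
Then $\nabla\Psi=e_1+O(|y|^{\alpha-1})$. The Euclidean Hessian of $\Psi$ is
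$$
\alpha m^{\alpha-2}\big[(1-\alpha)\nabla m\otimes\nabla m-m\nabla^2m\big].
$$
On a plane containing $\nabla\Psi$, the bracket has trace at least $(1-\alpha)C_2^2/2-2(C_2+2)$ for large $|y|$. Fix $C_2$ so that this is positive. On the boundary, $\partial_\nu\Psi\leq-c|y|^{\alpha-1}$. After increasing $R_0$, the weight $k\Psi$ is therefore admissible for all $k\geq1$, with $\lambda=ck|y|^{\alpha-2}$. We may also assume that $\Psi\leq-c|y|^\alpha$ near the side $\{y_1=C_1|y|^\gamma\}$ of $\mathcal D$.

Before using this weight we must check that
\begin{equation}\label{Int}
|y|^{-1}e^{k\Psi}W\in L^2(\mathcal D)\qquad\text{for each fixed }k .
\end{equation}
By \eqref{Super}, it is enough to work in a thin cone $\{y_1<c_0|y|\}$. Let $\omega=10y_1^2/|y|-|y|$. At $y_1=0$, its Hessian has trace at least $18/|y|$ on every plane containing $e_1$. For small $c_0$, the trace is thus at least $1/|y|$ throughout the thin cone, on planes containing a vector close to $e_1$. Also $\omega\leq-|y|/2$ there, and $\partial_\nu\omega=O(|y|^{-1})$.

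So for small $\e>0$, the weight $k(\Psi+\e\omega)$ is admissible with $\lambda=ck(|y|^{\alpha-2}+\e/|y|)$, and its normal derivative is negative. The function $e^{k(\Psi+\e\omega)}W$ decays exponentially: use \eqref{Super} where $y_1>\e|y|/4$, and the bound on $W$ elsewhere. We can thus apply Lemma \ref{Carl}, cutting off along the two sides of the region and near $|y|=R_0$. The errors are bounded independently of $\e$. This follows from $\alpha>\gamma$ on one side and from \eqref{Super} on the other. Letting $\e\to0$ proves \eqref{Int}.

Now let $\chi_{\mathcal D}$ be a cut-off supported in $\mathcal D$ and equal to $1$ outside fixed layers along $\{y_1=C_1|y|^\gamma\}$ and $\{|y|=R_0\}$. By \eqref{Int}, Lemma \ref{Carl} applies to $\chi_{\mathcal D}W$ with the weight $k\Psi$. It gives
$$
\int|y|^{\alpha-2}e^{2k\Psi}(\chi_{\mathcal D}W)^2\leq Ce^{2kC_3},
$$
with $C,C_3$ independent of $k$. Hence $W=0$ on the nonempty open set where $\chi_{\mathcal D}=1$ and $\Psi>C_3$. By unique continuation, $W=0$.

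Thus $Ef=0$ on the part of $\partial X$ in $\mathcal D$. This set depends only on the compact set containing $\operatorname{supp}f$. Apply this to a compact neighbourhood of $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Local}]
Let $\Gamma_0$ be the component of $\Gamma$ containing $p$, and fix $q'\in\Gamma\setminus\{p\}$. Consider the set of points $a\in\Gamma_0\setminus\{p,q'\}$ at which $D(\cdot,q')$ is flat. It is closed in $\Gamma_0\setminus\{p,q'\}$. It is nonempty by Proposition \ref{PL} and the symmetry of $D$. It is open, because Proposition \ref{PL} supplies the hypothesis of Corollary \ref{QA} at each such $a$. Since $n\geq3$, the set $\Gamma_0\setminus\{p,q'\}$ is connected. By continuity,
\begin{equation}\label{D0}
D=0\quad\text{on }\Gamma_0\times\Gamma\text{, off the diagonal}.
\end{equation}

The first order pseudodifferential operator $E$ is therefore a differential operator on $\Gamma_0$. Being real and symmetric, it is multiplication by a smooth function $\zeta$. The vanishing of its principal symbol says that the boundary metric of $\tilde g$ is $J^2$ times that of $g$. Taking volumes gives $J=J^{n-1}$. So $J=1$, and the boundary metrics agree on $\Gamma_0$.

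By \eqref{H}, $\zeta$ is flat at $p$. Choose $\chi_0\in C_c^\infty(\Gamma_0)$ equal to $1$ near $p$. Since $E1=0$, for $q$ near $p$ we have
$$
\zeta(q)=-\int D(q,q')(1-\chi_0(q'))\,dS(q').
$$
By \eqref{D0}, Corollary \ref{QA} now applies at $a=p$. It gives $\zeta(q)=\lim_k\mu_k(\zeta)=0$ on a neighbourhood $\Gamma_1$ of $p$. If $\Gamma_0=\partial M$, then $\zeta=E1=0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Theorems \ref{Local} and \ref{Patch} give $\tilde g=\varphi^*g$ with $\varphi_{|\Gamma_1}=\mathrm{Id}$. Let $q'\in\Gamma\setminus\Gamma_1$. For $q\in\Gamma_1$, \eqref{D0} reads
$$
\mathcal N(q,q')=J(q')\,\mathcal N(q,\varphi(q')).
$$
By unique continuation, $P_{q'}=J(q')P_{\varphi(q')}$. A Poisson kernel is unbounded near its pole and smooth elsewhere, so $\varphi(q')=q'$. The preliminary change of collar fixed $\partial M$, and the proof is complete.
\end{proof}

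\subsection{Measurements of finite order}

\begin{proof}[Proof of Proposition \ref{Finite}]
Identify the hemisphere conformally with $\{x_n\geq0\}\cup\{\infty\}$, so that $p=0$ and $\Gamma=\{x_n=0,\ |x|<1\}$. Write the round metric as $w^{4/(n-2)}dx^2$.

Let $V\geq0$ be smooth, radial and supported in $\{1<|x|<2\}$. On the hemisphere, $-\Delta+V$ becomes the conformal Laplacian plus a smooth nonnegative potential. Let $c_V>0$ be the solution for this operator with boundary value $1$, and put $g_V=(c_Vw)^{4/(n-2)}dx^2$. A function $u$ is $g_V$-harmonic exactly when $c_Vu$ solves the same equation as $c_V$. So $\Lambda_{g_V}$ is the DN map of that equation minus multiplication by $\partial_\nu c_V$.

Separate variables using the spherical harmonics that are odd in $x_n$. In degree $k$, the radial solution decaying at infinity is proportional to $r^{2-n-k}+a_k(V)r^k$ for $r<1$. In the unit half-ball, the Dirichlet Green functions of $-\Delta+V$ and $-\Delta$ therefore differ by $\sum_ka_k(V)H_k(x,x')$. Here $H_k$ is a polynomial, homogeneous of degree $k$ in each variable and independent of $V$.

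Consequently, for $f\in C_c^\infty(\Gamma)$, the derivatives of order $\leq K$ of $\Lambda_{g_V}f$ at $p$ depend on $V$ only through finitely many numbers. These are $a_1,\dots,a_{K+1}$ and the derivatives of order $\leq K$ of $\partial_\nu c_V$ at $p$. They are continuous on finite-dimensional families of potentials. On an open family of larger dimension, invariance of domain gives $V\neq V'$ for which they all agree.

An isometry between $g_V$ and $g_{V'}$ fixing $\Gamma$ would be a M\"obius transformation by Liouville's theorem, and hence the identity. This would give $c_V=c_{V'}$ and so $V=V'$, a contradiction.
\end{proof}

\section{Some perspectives}

The argument leaves the following questions open.

\medskip\noindent\textbf{1.} Does uniqueness, up to the conformal gauge of \cite{DKN2}, persist when $p$ lies only in the closure of $\Gamma$? We have used a full neighbourhood of $p$, notably in \eqref{w}.

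\medskip\noindent\textbf{2.} Can magnetic and electric potentials be recovered as well? The corresponding local theorem is available in \cite{CFKU}, but our proof uses the symmetry of the operator and the coercivity \eqref{Coer}.

\medskip\noindent\textbf{3.} How accurately do the first $K$ derivatives at $p$ determine a metric satisfying a priori bounds? Proposition \ref{Solv} rests on compactness and gives no rate.

\end{document}
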